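\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Qp}{\Q_p}
\newcommand{\Zp}{\Z_p}
\newcommand{\Fp}{\F_p}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\Zpbar}{\overline{\Z}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\uG}{\underline{G}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\rbar}{\bar{r}}
\newcommand{\rhobar}{\bar{\rho}}
\newcommand{\tom}{\widetilde{\omega}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\ov}{\overline}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
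\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\numberwithin{equation}{subsection}

\title{Equal multiplicities of ordinary Serre weights, without patching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Enns proved by Taylor--Wiles patching that, at a suitable tame level, the ordinary Serre weights of a generic mod $p$ Galois representation occur equally often in the mod $p$ automorphic forms on a definite unitary group. The same then holds for the summands of the Breuil--Herzig representation $\Pi(\rhobar)^{\ord}$. We give a direct proof, which compares two weights by means of two lattices in a cuspidal representation of $\GL_2(\Fp)$. It uses no deformation rings, auxiliary primes or automorphy lifting theorems, and it needs neither the Taylor--Wiles hypotheses nor minimality of the level.
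\end{abstract}

To a generic upper triangular representation $\rhobar:G_{\Qp}\to\GL_n(\F)$ over a finite field of characteristic $p$, Breuil and Herzig \cite{BH} attach a smooth representation $\Pi(\rhobar)^{\ord}$ of $\GL_n(\Qp)$. It should be the part of the mod $p$ local Langlands correspondence that is built from principal series. It has one indecomposable summand for each way of triangularizing $\rhobar$.

Now let $F$ be a CM field in which $p$ splits completely, and let $\rbar:G_F\to\GL_n(\F)$ come from an ordinary automorphic form on a definite unitary group. The mod $p$ forms of tame level $U^p$ with the Hecke eigenvalues of $\rbar$ make up a representation $S(U^p,\F)[\m]$ of $\prod_{v|p}\GL_n(\Qp)$. It is shown in \cite{BH} that the summands of $\bigotimes_{v|p}\Pi(\rbar_v)^{\ord}$ occur in it, up to twist, with multiplicities $d_\sigma$ indexed by the ordinary Serre weights $\sigma$ of $\rbar$. Their conjecture predicts that the $d_\sigma$ are all equal. Enns \cite{Enn} proved this for one particular $U^p$, when $\rbar$ is unramified outside $p$ and satisfies the Taylor--Wiles hypotheses. His main result is that the number
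\[
m(\sigma)=\dim_\F\Hom_K\bigl(\sigma,S(U^p,\F)[\m]\bigr)^{\ord},\qquad K=\prod_{v|p}\GL_n(\Zp),
\]
is the same for all ordinary Serre weights $\sigma$ of $\rbar$.

Enns computes each $m(\sigma)$ separately. He produces forms of each weight at the chosen level with the lifting theorems of \cite{BLGGT1}, proves freeness over a Hecke algebra by Diamond's version \cite{Dia} of patching, and finds the rank from automorphic multiplicity one. Brochard's freeness criterion \cite{Bro} removes the passage to the limit from arguments of this kind, but leaves the deformation rings, the auxiliary primes and the other steps in place.

Here we prove the same results (Theorems \ref{thm:main} and \ref{thm:application}) under fewer hypotheses and with none of these steps. We compare the numbers $m(\sigma)$ without computing them. It suffices to treat two weights whose triangularizations differ by exchanging two adjacent characters. Let $b,c\in\m$ be the two matrix entries linking these characters in the Galois representation over the Hecke algebra. Two lattices in a cuspidal representation of $\GL_2(\Fp)$ give $p$-torsion free Hecke modules $X\supset X'\supset pX$, and the two successive quotients are dual to the ordinary forms of the two weights. Ordinarity gives
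\[
cX\subset X',\qquad bX'\subset pX.
\]
A short local argument shows that $bc$ divides $p$ at every eigenform, so both inclusions are equalities. The two quotients are therefore $X/cX$ and $X/bX$, and these agree modulo $\m$. Apart from standard representation theory, the inputs are the Galois representations attached to automorphic forms, with local-global compatibility at $p$, and the existence of Breuil--Kisin modules.

Section \ref{sec:local} contains the local argument. Section \ref{sec:forms} describes the spaces of ordinary forms and their Galois representations. The weights are compared in Section \ref{sec:comparison}.

\subsection{Acknowledgements}

Several ideas are borrowed. Playing two lattices in a tame type against a factorization of $p$ is the method by which Emerton, Gee and Savitt \cite{EGS} proved Breuil's lattice conjecture \cite{Bre}. Moving between weights one simple reflection at a time, through the Levi subgroup $\GL_2\times\GL_1^{n-2}$, is how Le, Le Hung, Levin and Morra \cite{LLLM} prove modularity of extremal weights. Both papers work with patched modules over deformation rings with equations $xy=p$. Our point is that a multiplicity comparison can be made on the unpatched modules, with Galois matrix entries in place of $x$ and $y$. Proposition \ref{prop:local} is a weak form of the computations of Savitt \cite{Sav} and \cite{EGS}, for which we give a direct proof. Parabolic ordinary parts are used to reduce to $\GL_2(\Qp)$ in \cite{BD}. Lemmas \ref{lem:hida} and \ref{lem:filtration} are standard in Hida theory, and the use of the big cell in the former follows \cite{Her}.

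\subsection{Notation and conventions}

We take $n\geq2$ and $p$ odd. Let $\F$ be a finite field of characteristic $p$ and put $\cO=W(\F)\subset\Zpbar$, so that $p$ is a uniformizer of $\cO$. For an $\cO$-module $H$ we put $\ov H=H/pH$, and $\vee$ denotes the dual of a vector space. The valuation of $p$ is $1$.

Write $\epsilon$ for the cyclotomic character, $\omega$ for its reduction and $\tom$ for the Teichm\"uller lift of $\omega$. Let $\tom_2$ be the Teichm\"uller lift of a fundamental character of niveau $2$, so that $\tom_2^{p+1}=\tom$ on inertia. Characters of $\Qp^\times$ are identified with characters of the Weil group in such a way that $p$ corresponds to a geometric Frobenius element $\Phi$; thus $\epsilon(\Phi)=1$. The character $\epsilon$ has Hodge--Tate weight $-1$ and Weil--Deligne representation $\WD(\epsilon)=|\cdot|$. The \emph{type} of a de Rham representation $V$ is the restriction of $\WD(V)$ to inertia. For an irreducible smooth $\Qpbar$-representation $\xi$ of $\GL_d(\Qp)$, let $\cL(\xi)$ be the semisimplified Langlands parameter of $\xi\otimes|\det|^{(1-d)/2}$.

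\section{Lattices in two-dimensional Galois representations}\label{sec:local}

This section proves the one result of integral $p$-adic Hodge theory that we need. Let $E\subset\Qpbar$ be finite over $\Qp$, with ring of integers $\cO_E$, uniformizer $\varpi$ and residue field $\F_E$, and put $e=p^2-1$. Throughout the section $V$ is a two-dimensional de Rham $E$-representation of $G_{\Qp}$ such that:
\begin{itemize}
\item its Hodge--Tate weights are $0$ and $1$;
\item its type is $\tom_2^k\oplus\tom_2^{k'}$, with $k\neq k'$ in $\Z/e$;
\item the Jordan--H\"older factors of its reduction are two characters with distinct restrictions to inertia.
\end{itemize}
A \emph{lattice} in $V$ means a $G_{\Qp}$-stable $\cO_E$-lattice.

\subsection{Breuil--Kisin modules}

As $k\neq k'$, the monodromy operator vanishes and $V$ becomes crystalline over $L=\Q_{p^2}(\sqrt[e]{-p})$. Theorem 1.2.1 of \cite{Kis} attaches to a lattice $\Lambda$, covariantly, a finite free $\Z_{p^2}[[u]]$-module with a Frobenius $\varphi$ of height at most $1$. Reducing it modulo $u$ and inverting $p$ gives $D_{\mathrm{cris}}(V|_{G_L})$. Inverting $u$ and completing gives the \'etale $\varphi$-module of $\Lambda$. By functoriality it has an action of $\cO_E$ and a semilinear action of $\Gal(L/\Qp)$, compatible with these two identifications (this is the usual tame descent datum; see \cite{CL}).

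Let $\fM(\Lambda)$ be its invariants under the involution of $L$ fixing $\sqrt[e]{-p}$. This involution preserves the eigenspaces of inertia. So $\fM(\Lambda)$ is a finite $\cO_E[[u]]$-module, free over $\Zp[[u]]$ and graded by $\Z/e$, with $u$ in degree $1$. The map $\varphi$ is $\cO_E$-linear, satisfies $\varphi(um)=u^p\varphi(m)$, and multiplies degrees by $p$. The facts just recalled take the following form.
\begin{enumerate}[label=K\arabic*]
\item The $\cO_E[[u]]$-span of $\varphi(\fM(\Lambda))$ contains $(u^e+p)\fM(\Lambda)$.
\item The modules $D(\Lambda)=\fM(\Lambda)/u\fM(\Lambda)$ are graded $\varphi$-stable $\cO_E$-lattices in a fixed $E$-form of $\WD(V)$. This space is the sum of two lines, of degrees $k$ and $k'$, on which inertia acts by $\tom_2^k$ and $\tom_2^{k'}$, and $\varphi$ acts on it as a geometric Frobenius element.
\item Suppose that $\Lambda\supset\Lambda'$ are lattices and that $\Lambda/\Lambda'$ has length one, with inertia acting by $\omega^j$. Then $(\fM(\Lambda)/\fM(\Lambda'))[1/u]=\F_E((u))\,m$, where $m$ has degree $(p+1)j$ and $\varphi(m)\in\F_E^\times m$.
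\end{enumerate}
Indeed, the module in K3 is the \'etale $\varphi$-module of an unramified twist of $\omega^j$. We call a pair $\Lambda\supset\Lambda'$ as in K3 a \emph{step of exponent} $j\in\Z/(p-1)$.

\begin{lemma}\label{lem:step}
For a step of exponent $j$, the module $D(\Lambda)/D(\Lambda')$ has length one and lies in degree $(p+1)j+h$ for an integer $0\leq h\leq p+1$. If $h=0$ then $\varphi$ is nonzero on it.
\end{lemma}

\begin{proof}
Put $\fN=\fM(\Lambda)/\fM(\Lambda')$. Its $u$-torsion is the kernel of $D(\Lambda')\to D(\Lambda)$, which is zero by K2. So K3 shows that $\fN$ is free over $\F_E[[u]]$ on $u^hm$ for some $h\in\Z$. Frobenius multiplies this generator by $u^{(p-1)h}$ times a nonzero constant. Stability under $\varphi$ and K1 give $0\leq(p-1)h\leq e$. Now reduce modulo $u$.
\end{proof}

We call the degree in the lemma the \emph{degree of the step}. It is $k$ or $k'$. Both values occur, since any chain $\Lambda\supset\Lambda'\supset\varpi\Lambda$ of two steps gives a composition series of $D(\Lambda)/\varpi D(\Lambda)$.

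\subsection{Principal series types and cuspidal types}

\begin{proposition}\label{prop:local}
Let $V$ be as above.
\begin{enumerate}
\item Suppose that $V$ has type $\tom^\alpha\oplus\tom^\beta$ and that the characters in its reduction are $\omega^\alpha$ and $\omega^{\beta-1}$ on inertia. Then Frobenius acts by a unit on the $\tom^\alpha$-line of $\WD(V)$.
\item Suppose that $k'=pk$. Let $\rho:G_{\Qp}\to\GL_2(\cO_E)$ be a matrix form of $V$, and let $b,c\in\cO_E$ divide respectively all upper right entries and all lower left entries of $\rho$. Then $bc$ divides $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Apply Lemma \ref{lem:step} to a step of degree $(p+1)\alpha$. Either $h=0$, or $h=p+1$ and the exponent is $\alpha-1$. The exponent is $\alpha$ or $\beta-1$, and $\alpha\neq\beta$, so the second case is impossible. Hence the eigenvalue of $\varphi$ on the line of degree $(p+1)\alpha$ is nonzero modulo $\varpi$.

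(2) As $k\neq pk$, neither $k$ nor $k'$ is divisible by $p+1$. So $1\leq h\leq p$ in Lemma \ref{lem:step}, and the degree of a step determines its exponent. There are two degrees and two exponents, all of which occur, so the exponent also determines the degree.

Let $e_1,e_2$ be the given basis, and let $s,t\geq0$ satisfy $\varpi^s\mid b$ and $\varpi^t\mid c$. Then $\Lambda_l=\cO_Ee_1\oplus\varpi^l\cO_Ee_2$ is a lattice for $-s\leq l\leq t$. The steps $\Lambda_l\supset\Lambda_{l+1}$ all have the same exponent, given by the lower right entry of $\rho$ modulo $\varpi$. They therefore have the same degree, say $k$. Writing $D(\Lambda_{-s})=D_k\oplus D_{k'}$, we obtain $D(\Lambda_t)=\varpi^{s+t}D_k\oplus D_{k'}$. Since $\varphi$ exchanges the two degrees, K1 for $\Lambda_{-s}$ and the $\varphi$-stability of $D(\Lambda_t)$ give
\[
pD_k\subset\varphi(D_{k'})\subset\varpi^{s+t}D_k.
\]
Thus $\varpi^{s+t}\mid p$ for all such $s$ and $t$.
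\end{proof}

\section{Ordinary forms and their Galois representations}\label{sec:forms}

Sections \ref{subsec:GLn} and \ref{subsec:unitary} fix the local and global objects. Section \ref{subsec:galois} finds the shape of the Galois representation on forms that are ordinary for a parabolic subgroup.

\subsection{Representations of $\GL_n$}\label{subsec:GLn}

Let $S_p$ be a finite set and $\uG=\prod_{v\in S_p}\GL_n$. Let $B=TN$ be the upper triangular Borel subgroup; a superscript minus denotes an opposite subgroup. Put $K=\uG(\Zp)$ and $K_1=\ker(K\to\uG(\Fp))$. For a standard parabolic $P=MN_P$, let $J_P\subset K$ be the preimage of $N_P(\Fp)$.

Let $z_{v,j}$ be the element $\diag(p1_j,1_{n-j})$ of the factor $v$, for $1\leq j\leq n$. If $\Pi$ is a smooth representation of $\uG(\Qp)$ and $z_{v,j}$ is central in $M$, then $[J_Pz_{v,j}J_P]$ acts on $\Pi^{J_P}$ by
\[
\U_{v,j}=\sum_{Y\bmod p}\begin{pmatrix}1_j&Y\\0&1_{n-j}\end{pmatrix}z_{v,j}.
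\]
These operators commute with each other and with $M(\Fp)$, and the formula does not depend on $P$. Suppose that $\Pi^{J_P}$ is a finitely generated $\cO$-module. Its \emph{ordinary part} is the largest direct summand on which these operators are all invertible. This is the image of the idempotent $\lim_l(\prod\U_{v,j})^{l!}$, so its formation commutes with reduction modulo $p$.

For an admissible $\Qpbar$-representation $\pi$, put $\Jac_P(\pi)=\pi_{N_P(\Qp)}\otimes\delta_P^{-1}$, where $\delta_P$ is the modulus character. By Proposition 6.7 of \cite{MP}, the projection is an isomorphism
\begin{equation}\label{eq:jacquet}
\pi^{J_P}\xrightarrow{\sim}\Jac_P(\pi)^{M(\Zp)\cap K_1}.
\end{equation}
It is $M(\Fp)$-equivariant and carries $\U_{v,j}$ to the action of $z_{v,j}$.

A \emph{Serre weight} is an irreducible smooth $\F$-representation $\sigma$ of $K$. We use the following facts from Section 2 of \cite{Her}. The space $\sigma^{N_P(\Fp)}$ is the irreducible representation of $M(\Fp)$ with the same highest weight as $\sigma$, and it maps isomorphically to $\sigma_{N_P^-(\Fp)}$. This gives a projection $\pr_P:\sigma\to\sigma^{N_P(\Fp)}$. Let $Q=Q_{v,j}$ be the standard parabolic whose Levi subgroup is the centralizer of $z_{v,j}$. The element of the Hecke algebra of $\sigma$ supported on $Kz_{v,j}^{-1}K$, with value $\pr_Q$ at $z_{v,j}^{-1}$, acts on $\Hom_K(\sigma,\Pi)$ by
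\begin{equation}\label{eq:T}
(T_{v,j}f)(w)=\sum_{g\in Q^-(\Fp)\backslash\uG(\Fp)}g^{-1}z_{v,j}f(\pr_Q(gw)),
\end{equation}
where the representatives $g$ are lifted to $K$. For admissible $\Pi$, the subspace $\Hom_K(\sigma,\Pi)^{\ord}$ is the largest one on which all the $T_{v,j}$ are invertible. (The generators used in \cite{Enn} are $T_{v,j}T_{v,n}^{-1}$ for $j<n$ and $T_{v,n}^{-1}$. They define the same subspace.)

We write a character $\mu$ of $T(\Fp)$ as a family of exponents $\mu_{v,j}\in\Z/(p-1)$, and use $[\mu]$ for the eigenspace of $\mu$ or of its Teichm\"uller lift. Call $\mu$ \emph{regular} if $\mu_{v,j}\neq\mu_{v,j+1}$ for all $v$ and $j<n$. In that case there is a unique Serre weight $\sigma_\mu$ on whose highest weight vector $T(\Fp)$ acts by $\mu$. Its highest weight $\lambda$ satisfies $\lambda_{v,j}>\lambda_{v,j+1}$.

\begin{lemma}\label{lem:hida}
Let $\mu$ be regular and let $\Pi$ be an admissible $\F$-representation of $\uG(\Qp)$. Evaluation at a highest weight vector $w_\mu$ of $\sigma_\mu$ is an isomorphism
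\[
\Hom_K(\sigma_\mu,\Pi)^{\ord}\xrightarrow{\sim}(\Pi^{J_B})^{\ord}[\mu]
\]
that carries $T_{v,j}$ to $\U_{v,j}$.
\end{lemma}

\begin{proof}
Let $\ell:\sigma_\mu\to\F$ be the $N^-$-invariant linear form with $\ell(w_\mu)=1$. Up to powers of determinants, $\ell(gw_\mu)$ is the product over $v$ and $j<n$ of the $j$th leading principal minor of $g_v$ raised to the power $\lambda_{v,j}-\lambda_{v,j+1}>0$. So it vanishes outside the big cell $B^-N$.

Let $Q=Q_{v,j}$. If $\pr_Q(gw_\mu)\neq0$ then, by irreducibility, $\ell(g'gw_\mu)\neq0$ for some $g'$ in the Levi subgroup of $Q(\Fp)$. Hence $g\in Q^-N=Q^-N_Q$. So for $w=w_\mu$ only the representatives $g\in N_Q(\Fp)$ contribute to (\ref{eq:T}), and $(T_{v,j}f)(w_\mu)=\U_{v,j}(f(w_\mu))$.

Evaluation is injective on $\Hom_K(\sigma_\mu,\Pi)$. It remains to show that its image contains $\U y$ for every $y\in\Pi^{J_B}[\mu]$, where $\U=\prod_{v,j}\U_{v,j}$. Put $z=\prod_{v,j}z_{v,j}$, $N_0=N(\Zp)$ and $N_1=N_0\cap K_1$, so that $zN_0z^{-1}\subset N_1$. Let
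\[
y'=\sum_{\nu\in N_1/zN_0z^{-1}}\nu zy.
\]
Let $J^-\subset K$ be the preimage of $N^-(\Fp)$. By the Iwahori decomposition, $y'$ is the trace of $zy$ from $J^-\cap zJ_Bz^{-1}$ to $J^-$. So $y'$ is fixed by $J^-$, and $T(\Fp)$ acts on it by $\mu$. Therefore
\[
f(w)=\sum_{g\in B^-(\Fp)\backslash\uG(\Fp)}\ell(gw)\,g^{-1}y'
\]
is a well defined $K$-equivariant map, and $f(w_\mu)=\sum_{\nu\in N_0/N_1}\nu y'=\U y$.
\end{proof}

We also need two facts about the cuspidal representation $\Theta_k$ of $\GL_2(\Fp)$ attached to the $k$th power of the Teichm\"uller character of $\F_{p^2}^\times$, where $p+1\nmid k$. See Lemmas 3.1.1 and 4.2.4 of \cite{CDT}.
\begin{enumerate}[label=C\arabic*]
\item If $k=s+2+(p+1)(\beta-1)$ with $0\leq s\leq p-3$, the reduction of $\Theta_k$ has the two Jordan--H\"older factors $\Sym^s\otimes\det^\beta$ and $\Sym^{p-3-s}\otimes\det^{\beta+s+1}$.
\item If an irreducible smooth representation $\xi$ of $\GL_2(\Qp)$ contains the inflation of $\Theta_k$ to $\GL_2(\Zp)$, then $\cL(\xi)$ restricts to $\tom_2^k\oplus\tom_2^{pk}$ on inertia.
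\end{enumerate}
The character of $\Theta_k$ takes values in $\Q_{p^2}$, and a central simple algebra over a $p$-adic field splits over an unramified extension. So all the $\Theta_k$ are defined over $\cO[1/p]$ once $\F$ is large enough.

\subsection{Forms on definite unitary groups}\label{subsec:unitary}

The global setting is that of \cite{BH} and \cite{Enn}. Thus $F$ is a CM field, unramified at all finite places over its maximal totally real subfield $F^+$, and $p$ splits completely in $F$. The group $G/F^+$ is a unitary group in $n$ variables which splits over $F$, is compact at infinity and is quasisplit at all finite places. Let $S_p$ be the set of places of $F^+$ above $p$. Choosing a place of $F$ above each $v\in S_p$ identifies $G(F^+\otimes\Qp)$ with $\uG(\Qp)$. A subscript $v$ on a representation of $G_F$ denotes its restriction to the decomposition group $G_{\Qp}$ at the chosen place.

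A \emph{tame level} is a compact open subgroup $U^p=\prod_{v\nmid p}U_v$ of $G(\A_{F^+}^{\infty,p})$ which is hyperspecial at the inert places and is sufficiently small, in the sense that some $U_v$ has no element of order $p$. Let $S(U^p,A)$ be the module of locally constant $A$-valued functions on $G(F^+)\backslash G(\A_{F^+}^\infty)/U^p$. It is a smooth representation of $\uG(\Qp)$.

Let $\rbar:G_F\to\GL_n(\F)$ be continuous and absolutely irreducible. Let $\Sigma$ be a finite set of finite places of $F^+$ containing $S_p$ and the split places at which $U^p$ or $\rbar$ ramifies. The usual Hecke operators $T_w^{(j)}$, for places $w$ of $F$ split over $F^+$ and not above $\Sigma$, commute with $\uG(\Qp)$. Let $\m$ be the maximal ideal of the polynomial $\cO$-algebra on these operators modulo which
\[
\sum_{j=0}^n(-1)^j(\mathbf{N}w)^{j(j-1)/2}T_w^{(j)}Y^{n-j}
\]
is the characteristic polynomial under $\rbar$ of a geometric Frobenius at $w$. Put
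\[
m(\sigma)=\dim_\F\Hom_K\bigl(\sigma,S(U^p,\F)[\m]\bigr)^{\ord}.
\]
The set $W^{\ord}(\rbar)$ of \emph{ordinary Serre weights} consists of the $\sigma$ with $m(\sigma)\neq0$ for some $U^p$ and $\Sigma$. If it is nonempty, $\rbar$ is called \emph{modular and ordinary}.

Fix $U^p$ and $\Sigma$, and put $S=S(U^p,\cO)_\m$. For open $J\subset K$, the module $S^J$ is a direct summand of the module of functions on a finite set. It is finite free over $\cO$, and its reduction is $\ov S{}^J$. Define
\[
H_P=(S^{J_P})^{\ord},\qquad H(\mu)=H_B[\mu].
\]
The finite groups $t^{-1}G(F^+)t\cap U^pK$ have order prime to $p$, because $U^p$ is sufficiently small. So $S(U^p,\cO)^{J_P}$ is a permutation module for $M(\Fp)$ with stabilizers of order prime to $p$. Its direct summand $H_P$ is therefore a \emph{projective} $\cO[M(\Fp)]$-module. For regular $\mu$, Lemma \ref{lem:hida} gives
\begin{equation}\label{eq:mult}
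\Hom_K\bigl(\sigma_\mu,S(U^p,\F)[\m]\bigr)^{\ord}\cong\ov{H(\mu)}[\m].
\end{equation}

The space $S\otimes_\cO\Qpbar$ is a direct sum of irreducible representations $\pi=\bigotimes_{v\in S_p}\pi_v$ of $\uG(\Qp)$, on each of which the $T_w^{(j)}$ act by scalars. We call these the \emph{constituents}. To each is attached a lift $r_\pi$ of $\rbar$. For $v\in S_p$, the representation $r_{\pi,v}$ is de Rham with Hodge--Tate weights $0,1,\dots,n-1$, and
\begin{equation}\label{eq:lgc}
\WD(r_{\pi,v})^{\sss}\cong\cL(\pi_v).
\end{equation}
See Theorem 7.2.1 of \cite{EGH}, and \cite{BLGGT2}.

Assume that $S^{K_1}\neq0$, since otherwise every $m(\sigma)$ is zero. Let $\T\subset\End_\cO(S^{K_1})$ be the $\cO$-algebra generated by the $T_w^{(j)}$. It is local and finite free over $\cO$, and it acts on every $H_P$. As $\rbar$ is absolutely irreducible, Carayol's theorem gives a lift $r:G_F\to\GL_n(\T)$ of $\rbar$ that specializes to $r_\pi$ for each constituent $\pi$ with $\pi^{K_1}\neq0$ (as in Proposition 3.4.4 of \cite{CHT}).

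\subsection{The Galois representation on ordinary forms}\label{subsec:galois}

From now on each $\rbar_v$ is assumed to be triangularizable and \emph{generic}: the ratio of any two of its diagonal characters differs from $1$ and $\omega^{\pm1}$ on inertia.

\begin{definition}
A character $\mu$ of $T(\Fp)$ is \emph{adapted} if each $\rbar_v$ is conjugate to an upper triangular representation whose $j$th diagonal character is $\omega^{\mu_{v,j}+1-j}$ on inertia.
\end{definition}

By genericity, adapted characters are regular. Fix an element $\gamma$ of inertia such that $\omega(\gamma)$ generates $\Fp^\times$. Then $\rbar_v(\gamma)$ has distinct eigenvalues, so by Hensel's lemma $\T^n$ has a basis of eigenvectors for $r_v(\gamma)$. Fix one for each $v$. Its vectors are labelled by the inertial characters occurring in $\rbar_v$. In $\rbar_v$ and in each $r_{\pi,v}$, a Galois-stable subspace is stable under $\gamma$. It is therefore spanned by basis vectors, namely by those whose labels occur in its reduction.

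For adapted $\mu$, let the \emph{$\mu$-basis} be this basis ordered so that the $j$th vector has label $\omega^{\mu_{v,j}+1-j}$, and let $r_v^\mu$ be the matrix of $r_v$ in it. The adapted characters then correspond exactly to the ways of ordering the bases that make every $\rbar_v$ upper triangular.

\begin{lemma}\label{lem:filtration}
Let $\pi$ be a constituent with $\pi^{K_1}\neq0$ and let $v\in S_p$. Let $Q\subset\GL_n$ be the standard parabolic with blocks of sizes $n_1,\dots,n_t$, and put $d_l=n_1+\dots+n_l$ and $d_0=0$. Suppose that $\Jac_Q(\pi_v)$ has an irreducible subquotient $\xi_1\otimes\dots\otimes\xi_t$ whose central character takes values in $\Zpbar^\times$.
\begin{enumerate}
\item The representation $r_{\pi,v}$ has an increasing filtration with graded pieces $V_l\otimes\epsilon^{-d_{l-1}}$, where $V_l$ is de Rham with Hodge--Tate weights $0,\dots,n_l-1$ and $\WD(V_l)^{\sss}=\cL(\xi_l)$. In particular $V_l=\xi_l$ if $n_l=1$.
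\item Suppose also that at most one $n_l$ exceeds $1$, and that $\mu$ is an adapted character with $\xi_l|_{\Zp^\times}=\tom^{\mu_{v,d_l}}$ whenever $n_l=1$. Then the $l$th term of the filtration is spanned by the first $d_l$ vectors of the $\mu$-basis.
\end{enumerate}
\end{lemma}

\begin{proof}
The semisimplified parameter depends only on the supercuspidal support, so (\ref{eq:lgc}) gives
\[
\WD(r_{\pi,v})^{\sss}=\bigoplus_lW_l,\qquad W_l=\cL(\xi_l)\otimes|\cdot|^{-d_{l-1}}.
\]
Let $s_1\leq\dots\leq s_n$ be the slopes, that is, the valuations of the eigenvalues of $\Phi$. The Newton polygon lies above the Hodge polygon, so $s_1+\dots+s_d\geq\binom d2$ for every $d$.

Take $d=d_l<n$. By the hypothesis on the central character, the slopes of $W_1\oplus\dots\oplus W_l$ add up to $\binom d2$. So they are $s_1,\dots,s_d$, and the inequalities for $d\pm1$ give $s_d\leq d-1$ and $s_{d+1}\geq d$. The part of $D_{\mathrm{pst}}(r_{\pi,v})$ of slopes at most $d-1$ thus has rank $d$ and Newton number $\binom d2$. It is stable under Frobenius, monodromy and the Galois action. Its Hodge number is at least $0+\dots+(d-1)=\binom d2$, and at most its Newton number. So it is weakly admissible and defines a subrepresentation with Hodge--Tate weights $0,\dots,d-1$. These subrepresentations are nested, which proves (1).

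In (2), consider a term of the filtration. Either it or the quotient by it has only one-dimensional graded pieces. Their reductions are $\omega^{\mu_{v,j}+1-j}$ on inertia, for $j\leq d_l$ or for $j>d_l$ respectively. This determines the labels that occur in the term.
\end{proof}

For $v\in S_p$ and $1\leq i<n$, let $P_{v,i}\subset\uG$ be the standard parabolic whose Levi subgroup is the product of a torus and one copy of $\GL_2$, in positions $i,i+1$ at $v$. Its ordinary part is defined by all the operators $\U$ other than $\U_{v,i}$.

\begin{proposition}\label{prop:ordinary}
Let $\mu$ be adapted.
\begin{enumerate}
\item The entries of $r_v^\mu$ below the diagonal annihilate $H(\mu)$.
\item Each $\U_{v,j}$ acts on $H(\mu)$ as an element of $\T$.
\item If $P=P_{v,i}$ then $H_P^{J_B}[\mu]=H(\mu)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (\ref{eq:jacquet}), a joint eigenvector of the $\U_{v,j}$ in $\pi^{J_B}[\mu]$ gives a character $\chi=\chi_1\otimes\dots\otimes\chi_n$ in $\Jac_B(\pi_v)$ with $\chi_j|_{\Zp^\times}=\tom^{\mu_{v,j}}$. The eigenvalue of $\U_{v,j}$ is $(\chi_1\cdots\chi_j)(p)$.

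As $H(\mu)$ is $\cO$-free, (1) and (2) can be checked on each constituent $\pi$ that contributes to it. There $\chi$ is unit-valued, so by Lemma \ref{lem:filtration} the matrix $r_v^\mu$ specializes to an upper triangular one with diagonal entries $\chi_j\epsilon^{1-j}$. This proves (1).

By the geometric lemma, as $\chi$ runs through the characters of $\Jac_B(\pi_v)$ with multiplicity, the tuples $(\chi_j|\cdot|^{1-j})_j$ arise from a single tuple by distinct permutations. For unit-valued $\chi$ the entries have valuations $0,1,\dots,n-1$ at $p$, in this order. So there is only one such $\chi$, and it occurs once. Hence $\U_{v,j}$ acts on the ordinary part of $\pi^{J_B}$ by the scalar $(\chi_1\cdots\chi_j)(p)$. It therefore acts on $H(\mu)$ as the product of the first $j$ diagonal entries of $r_v^\mu(\Phi)$, which proves (2).

For (3), take a joint eigenvector on which all the operators other than $\U_{v,i}$ have unit eigenvalues. We must show that $\chi_i(p)$ is a unit. By transitivity of Jacquet modules, $\chi$ comes from an irreducible subquotient of $\Jac_P(\pi_v)$, and this has unit-valued central character. Lemma \ref{lem:filtration} gives a two-dimensional graded piece $V\otimes\epsilon^{1-i}$ of $r_{\pi,v}$, where $V$ has Hodge--Tate weights $0,1$ and $\WD(V)^{\sss}=\chi_i\oplus\chi_{i+1}|\cdot|^{-1}$. It also shows that the characters in the reduction of $V$ are $\omega^{\mu_{v,i}}$ and $\omega^{\mu_{v,i+1}-1}$ on inertia. Since $\mu$ is regular, Proposition \ref{prop:local}(1) applies, and $\chi_i(p)$ is a unit.
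\end{proof}

\section{Comparison of weights}\label{sec:comparison}

We now state the main result, reduce it to the case of two adjacent weights, and compare those.

\subsection{Set-up: assumptions and adjacent weights}

Let $F/F^+$ and $G$ be as in Section \ref{subsec:unitary}. Our assumptions on $\rbar:G_F\to\GL_n(\F)$ are:
\begin{enumerate}[label=A\arabic*]
\item $\rbar$ is absolutely irreducible, modular and ordinary;
\item $\rbar_v$ is generic for every $v\in S_p$.
\end{enumerate}
We recall the easy direction of the description of ordinary weights, Proposition 4.4.4 of \cite{BH}. If a Serre weight of highest weight $\lambda$ lies in $W^{\ord}(\rbar)$, then each $\rbar_v$ is conjugate to an upper triangular representation whose $j$th diagonal character is $\omega^{\lambda_{v,j}+1-j}$ on inertia. Thus A2 is meaningful, and every element of $W^{\ord}(\rbar)$ is $\sigma_\mu$ for an adapted $\mu$.

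\begin{theorem}\label{thm:main}
Assume A1 and A2, and let $U^p$ and $\Sigma$ be any tame level and set of places as in Section \ref{subsec:unitary}. Then $m(\sigma_\mu)$ is the same for all adapted $\mu$. In particular,
\[
\dim_\F\Hom_K\bigl(\sigma,S(U^p,\F)[\m]\bigr)^{\ord}
\]
does not depend on $\sigma\in W^{\ord}(\rbar)$.
\end{theorem}

This contains Theorem 3.1.3 of \cite{Enn}, where our $\sigma$ is written $\sigma^\vee$. The hypotheses there imply A1 and A2, and the level used there is a tame level in our sense.

Call two adapted characters \emph{adjacent at $(v,i)$} if their ordered bases differ only by exchanging the $i$th and $(i+1)$st vectors at $v$.

\begin{lemma}\label{lem:connected}
Any two adapted characters are joined by a chain of adjacent ones.
\end{lemma}

\begin{proof}
If two orderings differ at $v$, then some pair of consecutive vectors in the first is listed in the opposite order by the second. Since $\rbar_v$ is upper triangular in both, the two entries of $\rbar_v$ linking these vectors vanish. Exchanging them in the first ordering keeps $\rbar_v$ upper triangular, and reduces the number of pairs on which the orderings disagree.
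\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Enlarging $\F$ changes neither the numbers $m(\sigma)$ nor the rank of $\T$ over $\cO$. So we may assume that $\#\F$ exceeds this rank and that the $\Theta_k$ are defined over $\cO[1/p]$. By Lemma \ref{lem:connected} it suffices to compare characters $\mu,\mu'$ that are adjacent at $(v,i)$. Let $P=P_{v,i}$, with Levi subgroup $M=\GL_2\times T'$.

\medskip
\noindent\emph{Step 1: two lattices.}
Write $(\mu_{v,i},\mu_{v,i+1})=(\alpha,\beta)$. Then $(\mu'_{v,i},\mu'_{v,i+1})=(\beta-1,\alpha+1)$, and $\mu$ and $\mu'$ agree on $T'(\Fp)$. By genericity, $\alpha-\beta$ has a representative $s$ with $1\leq s\leq p-4$. Let $\tau$ and $\tau'$ be the $N_P(\Fp)$-invariants of $\sigma_\mu$ and $\sigma_{\mu'}$. On $\GL_2(\Fp)$ they are $\Sym^s\otimes\det^\beta$ and $\Sym^{p-3-s}\otimes\det^{\alpha+1}$.

Let $\theta$ be the tensor product of the representation $\Theta_k$ of C1 with the Teichm\"uller lift of $\mu|_{T'(\Fp)}$. Its reduction has Jordan--H\"older factors $\tau$ and $\tau'$. So it has $M(\Fp)$-stable $\cO$-lattices $\theta_0\supset\theta_1\supset p\theta_0$ with these successive quotients. Replacing $(\theta_0,\theta_1)$ by $(\theta_1,p\theta_0)$ if necessary, we have $\theta_0/\theta_1\cong\tau$ and $\theta_1/p\theta_0\cong\tau'$.

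Since $H_P$ is projective, the functor
\[
\cM(W)=\Hom_\cO(H_P,\cO)\otimes_{\cO[M(\Fp)]}W
\]
to $\T$-modules is exact and takes lattices to finite free $\cO$-modules. We have $\cM(\tau)^\vee=\Hom_{M(\Fp)}(\tau,\ov H_P)$. Restriction to $\tau$ and evaluation at $w_\mu$ give injections
\[
\Hom_K(\sigma_\mu,\ov S)^{\ord}\hookrightarrow\Hom_{M(\Fp)}(\tau,\ov H_P)\hookrightarrow\ov H_P^{\,J_B}[\mu]=\ov{H(\mu)},
\]
where the equality is Proposition \ref{prop:ordinary}(3). (The first map is defined because $w_\mu$ generates $\tau$ and is sent into $\ov{H(\mu)}\subset\ov H_P$.) The composite is bijective by Lemma \ref{lem:hida}, so both maps are. The same holds for $\mu'$. Putting $X=\cM(\theta_0)$ and $X'=\cM(\theta_1)$, we obtain $\T$-modules $X\supset X'\supset pX$ with
\begin{equation}\label{eq:quotients}
X/X'\cong\ov{H(\mu)}{}^\vee,\qquad X'/pX\cong\ov{H(\mu')}{}^\vee.
\end{equation}

\medskip
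\noindent\emph{Step 2: two matrix entries.}
Let $\mathfrak b$ and $\mathfrak c$ be the ideals of $\T$ generated by the $(i,i+1)$ entries and by the $(i+1,i)$ entries of the matrices $r_v^\mu(g)$, for $g\in G_{\Qp}$. The former lie below the diagonal in the $\mu'$-basis, and the latter lie below it in the $\mu$-basis. So both ideals are contained in $\m\T$. By Proposition \ref{prop:ordinary}(1) and (\ref{eq:quotients}),
\begin{equation}\label{eq:inclusions}
\mathfrak cX\subset X',\qquad\mathfrak bX'\subset pX.
\end{equation}

Choose $b\in\mathfrak b$ such that $x(b)$ divides every element of $x(\mathfrak b)$, for every $\cO$-algebra homomorphism $x:\T\to\Zpbar$. This is possible: for a given $x$ the unsuitable elements lie in a proper subspace of $\mathfrak b/p\mathfrak b$, and there are fewer than $\#\F$ homomorphisms $x$. (If $\mathfrak b=0$, take $b=0$.) Choose $c\in\mathfrak c$ in the same way.

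We claim that $x(bc)$ divides $p$ whenever $x$ occurs in $X\otimes_\cO\Qpbar$. This space is dual to $\Hom_{M(\Fp)}(\theta,H_P\otimes_\cO\Qpbar)$, so $x$ comes from a constituent $\pi$ such that $\theta$ occurs in the ordinary part of $\pi^{J_P}$. By (\ref{eq:jacquet}), $\Jac_P(\pi_v)$ has an irreducible subquotient with unit-valued central character which contains the factor of $\theta$ at $v$. By Lemma \ref{lem:filtration}, the matrix $x\circ r_v^\mu$ is block upper triangular. Its block in positions $i,i+1$ is $V\otimes\epsilon^{1-i}$, where $V$ has Hodge--Tate weights $0,1$. By C2 the type of $V$ is $\tom_2^k\oplus\tom_2^{pk}$, and the two characters in its reduction are distinct on inertia by A2. Proposition \ref{prop:local}(2) now proves the claim.

\medskip
\noindent\emph{Step 3: conclusion.}
By (\ref{eq:inclusions}) we have
\[
bcX\subset bX'\subset pX.
\]
So $bc/p$ is an endomorphism of the finite free $\cO$-module $X$. Its eigenvalues $x(bc)/p$ are integral, and by the claim so are their inverses. It is therefore an automorphism. It follows that $b$ and $c$ are injective on $X$ and that $bcX=bX'=pX$. Hence $X'=cX$, and (\ref{eq:quotients}) becomes
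\[
\ov{H(\mu)}{}^\vee\cong X/cX,\qquad\ov{H(\mu')}{}^\vee\cong cX/bcX\cong X/bX.
\]
As $b,c\in\m\T$, both modules reduce to $X/\m X$ modulo $\m$. By (\ref{eq:mult}),
\[
m(\sigma_\mu)=\dim_\F X/\m X=m(\sigma_{\mu'}).\qedhere
\]
\end{proof}

\begin{remark}
Choosing $U^p$ so that one multiplicity is nonzero, we find that every $\sigma_\mu$ with $\mu$ adapted is an ordinary weight of $\rbar$, at that same level. In the present setting this recovers the companion form theorem of Gee and Geraghty \cite{GG}, in the form of Proposition 4.4.5 of \cite{BH}, which is an input to \cite{Enn}. On the other hand, the proof in \cite{Enn} shows along the way that the common multiplicity is $n!$ at the level chosen there. That value is not part of the statement of the theorem, and our argument does not compute it.
\end{remark}

\subsection{Application}

Assume A1 and A2, and in addition that $\rbar|_{G_{F(\zeta_p)}}$ is absolutely irreducible, $p>2n+2$ and $\zeta_p\notin F$. For $\sigma\in W^{\ord}(\rbar)$, let $\Pi_\sigma$ be the corresponding summand of $\bigotimes_{v\in S_p}\bigl(\Pi(\rbar_v)^{\ord}\otimes\omega^{n-1}\circ\det\bigr)$. For suitable $U^p$, which include the level of \cite{Enn}, Theorem 4.4.7 of \cite{BH} gives an essential injection
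\begin{equation}\label{eq:BH}
\bigoplus_{\sigma\in W^{\ord}(\rbar)}\Pi_\sigma^{\oplus d_\sigma}\hookrightarrow S(U^p,\F)[\m]^{\ord}.
\end{equation}
The target is the maximal subrepresentation built from subquotients of principal series. By the construction of (\ref{eq:BH}), $d_\sigma$ is the dimension of the joint eigenspace of the $T_{v,j}$ in $\Hom_K(\sigma,S(U^p,\F)[\m])$ for the unique system of nonzero eigenvalues that occurs. The following contains Theorem 3.3.3 of \cite{Enn}.

\begin{theorem}\label{thm:application}
The multiplicities $d_\sigma$ in \textup{(\ref{eq:BH})} are all equal.
\end{theorem}

\begin{proof}
Write $\sigma=\sigma_\mu$. By Proposition \ref{prop:ordinary}(2), each $\U_{v,j}$ acts on $\ov{H(\mu)}[\m]$ through $\T/\m\T=\F$. By Lemma \ref{lem:hida}, the space $\Hom_K(\sigma,S(U^p,\F)[\m])^{\ord}$ is then a single joint eigenspace for the $T_{v,j}$. So $d_\sigma=m(\sigma)$, and Theorem \ref{thm:main} applies.
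\end{proof}

\end{document}
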